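\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the error bound for occupation time functionals
of stationary Markov processes,\\ and its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
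\maketitle

\begin{abstract}
The $L^2$-error bound of Altmeyer and Chorowski for Riemann sums along a
stationary Markov process with normal generator is revisited. As stated, the
bound is false: it fails for the rotation of the circle. It is shown to hold
if and only if the spectrum of the generator lies in a sector around the
negative real axis. In all these cases it is proved in a few lines, from the
fact that the error of a Riemann sum is at most the step size times the total
variation of the integrand. The resulting constant is explicit and depends on
the sector in the optimal way.
\end{abstract}

\section{Introduction}

When a Markov process $X=(X_t)_{t\ge0}$ is recorded only on a time grid, its
occupation time functionals have to be replaced by sums. For a horizon $T>0$,
a step size $\Delta=T/n$ and a real function $f$ on the state space, the
functional and its Riemann-sum estimator are
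\[
\Gamma_T(f)=\int_0^T f(X_t)\,dt,\qquad
\hat\Gamma_{T,n}(f)=\Delta\sum_{k=0}^{n-1}f(X_{k\Delta}).
\]
Their distance in $L^2(\PP)$ reflects the regularity of $f$. Rates for
indicator functions of scalar diffusions are due to \citet{NO}, and rates for
H\"older functions to \citet{KMN} and \citet{G}. For a stationary process with
invariant law $\mu$ and a generator $L$ that is normal on $L^2(\mu)$,
\citet{AC} proposed a single inequality behind these rates. Their main result
(Theorem~2.2; all references are to the arXiv version) asserts that, with a
universal constant $C$,
\begin{equation}\label{eq:AC}
\norm{\Gamma_T(f)-\hat\Gamma_{T,n}(f)}_{L^2(\PP)}
\le C\,\norm{|L|^{s/2}f}_\mu\,\sqrt{T}\,\Delta^{\frac{1+s}{2}},
\qquad 0\le s\le1.
\end{equation}
\citet{CP} build on this for chains whose generator is similar to a normal
operator.

This paper has two aims. The first is to settle when \eqref{eq:AC} is true.
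It cannot be proved in the stated generality, because the rotation of the
circle satisfies the hypotheses and violates \eqref{eq:AC} for every $s$ and
every $C$. We show that a process admits a constant in \eqref{eq:AC} exactly
when $|\lambda|\le K|\re\lambda|$ on the spectrum of $L$ for some finite $K$.
The second aim is a short proof that covers all these processes, with the same
range of $s$, the same function spaces and the same rates, and with
$C=2\sqrt K$.

The argument of \citet{AC} splits the squared error into diagonal and
off-diagonal blocks, computes a spectral function for each kind, sums a double
geometric series and estimates a quotient of exponentials. They also note that
for self-adjoint $L$ the off-diagonal blocks are non-positive and can be
dropped, a shortcut that is lost for complex spectrum. Our proof uses none of
these steps. It views the mean squared error as the Riemann-sum error of a
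deterministic function, and bounds the total variation of that function by the
length of the spiral $t\mapsto e^{\lambda t}$.

The ingredients are classical. Expressing a mean squared quadrature error
through the covariance kernel is standard, see \citet{SY} and \citet{Ri}. The
variation bound for Riemann sums is in \citet[Part~II, Problem~9]{PS}, and is
a case of Koksma's inequality. Sector conditions are familiar from
non-symmetric Dirichlet forms (\citet{MR}). Closest in method is
\citet[Section~2]{A}, who, following \citet{G}, gains a factor $\Delta$ away
from the diagonal by integrating a time derivative of the bivariate
distributions, and treats the terms near the diagonal separately. Here one
estimate of this type handles the whole interval. We do not know of an earlier
mention of the counterexample or of the characterization.

Section~\ref{sec:bound} states the upper bound and its converse.
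Section~\ref{sec:examples} contains examples, among them the counterexample.
The proofs are in Section~\ref{sec:proofs}; the proof of the upper bound is
Section~\ref{sec:main} and depends on nothing else in that section. The
appendix lists what we use of the spectral theorem.

\section{A general upper bound}\label{sec:bound}

Let $X$ be a jointly measurable Markov process with Polish state space on a
probability space $(\Omega,\mathcal F,\PP)$. We work under the hypotheses of
\citet{AC}, who call a strongly continuous semigroup Feller.

\begin{assumption}\label{ass}
The process $X$ is stationary with marginal law $\mu$. Its transition
semigroup $(P_t)_{t\ge0}$ is strongly continuous on $L^2(\mu)$, and the
generator $L$ is normal.
\end{assumption}

Write $\norm{\cdot}_\mu$ and $\langle\cdot,\cdot\rangle_\mu$ for the norm and
inner product of $L^2(\mu)$, and $\nu_f$ for the spectral measure of
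$f\in L^2(\mu)$. It is a finite measure on the spectrum
$\sigma(L)\subset\{\re\lambda\le0\}$. For $s\ge0$ put
$\D^s(L)=\dom(|L|^{s/2})$ and
\[
\norm{f}_{\D^s(L)}^2=\norm{|L|^{s/2}f}_\mu^2=\int|\lambda|^s\,\nu_f(d\lambda),
\]
where $|\lambda|^0=1$. The curve $t\mapsto e^{\lambda t}$, $t\ge0$, has length
$|\lambda|/|\re\lambda|$ for $\lambda\neq0$. Define
\[
\kappa_T(\lambda)=\max\Big\{1,\int_0^T|\lambda e^{\lambda t}|\,dt\Big\},
\qquad
K=\max\Big\{1,\sup_{\lambda\in\sigma(L)\setminus\{0\}}
\frac{|\lambda|}{|\re\lambda|}\Big\}\in[1,\infty].
\]
Then $\kappa_T\le K$ on $\sigma(L)$, and $K$ is finite exactly when
$\sigma(L)$ lies in a sector of half-angle less than $\pi/2$ around the
negative real axis.

\begin{thm}\label{thm:upper}
Under Assumption~\ref{ass}, for all $T>0$, $n\ge1$, $0\le s\le1$ and
$f\in\D^s(L)$,
\begin{equation}\label{eq:weighted}
\norm{\Gamma_T(f)-\hat\Gamma_{T,n}(f)}_{L^2(\PP)}^2
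\le 4T\Delta^{1+s}\int\kappa_T(\lambda)\,|\lambda|^s\,\nu_f(d\lambda).
\end{equation}
In particular, if $K<\infty$, then
\[
\norm{\Gamma_T(f)-\hat\Gamma_{T,n}(f)}_{L^2(\PP)}
\le 2\sqrt K\,\norm{f}_{\D^s(L)}\sqrt T\,\Delta^{\frac{1+s}{2}}.
\]
\end{thm}

Inequality \eqref{eq:weighted} is informative also for $K=\infty$. Since
$\kappa_T(\lambda)\le1+T|\lambda|$, every normal generator satisfies
\begin{equation}\label{eq:general}
\norm{\Gamma_T(f)-\hat\Gamma_{T,n}(f)}_{L^2(\PP)}
\le2\big(\sqrt T\,\norm{f}_{\D^s(L)}+T\,\norm{f}_{\D^{1+s}(L)}\big)
\Delta^{\frac{1+s}{2}}
\end{equation}
for $f\in\D^{1+s}(L)$. For \eqref{eq:AC} itself, the next result shows that
Theorem~\ref{thm:upper} leaves out no process.

\begin{thm}\label{thm:converse}
Grant Assumption~\ref{ass}. Suppose that, for one $s\in[0,1]$ and one
$C<\infty$, inequality \eqref{eq:AC} holds for all $T>0$, $n\ge1$ and
$f\in\D^s(L)$. Then $K\le8+176\,C^2$.
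\end{thm}

Hence the best constant $C_*$ in \eqref{eq:AC} satisfies
$(K-8)/176\le C_*^2\le4K$, whatever the value of $s$. A class of processes has
a common constant if and only if $K$ is bounded on the class.

The obstruction is aliasing: the grid cannot see an oscillation whose
frequency is a multiple of $2\pi/\Delta$. For completeness we also determine
when \eqref{eq:AC} holds at one prescribed step size.

\begin{prop}\label{prop:step}
Grant Assumption~\ref{ass}, fix $\Delta>0$, and let $\delta$ be the distance
between $\Delta\sigma(L)$ and $2\pi i\Z\setminus\{0\}$. If $\delta>0$, then
\eqref{eq:AC} holds for all $T=n\Delta$, $0\le s\le1$ and $f\in\D^s(L)$ with
$C=C_0\delta^{-1/2}$, where $C_0$ is universal. Conversely, if \eqref{eq:AC}
holds with $s=0$ for all $T=n\Delta$ and $f\in L^2(\mu)$, then
$\delta\ge(1+4C^2)^{-1}$.
\end{prop}

\section{Examples}\label{sec:examples}

We begin with the case that matters most in applications, and then turn to
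processes on the circle $\R/2\pi\Z$. There $\mu$ is the uniform law and
$X_0\sim\mu$.

\subsection{Reversible processes}

If $L$ is self-adjoint, then $K=1$ and \eqref{eq:AC} holds with the universal
constant $C=2$. This is the case needed for the reversible jump processes and
the diffusions in divergence form in Sections~3.1--3.3 of \citet{AC}.

\subsection{Rotation of the circle}\label{sec:rotation}

Let $X_t=X_0+t$ modulo $2\pi$. This is a stationary Markov process with a
strongly continuous semigroup. Its generator $L=d/dx$ is skew-adjoint, hence
normal, so Assumption~\ref{ass} holds. The functions $f_n(x)=\sqrt2\cos(nx)$,
$n\ge1$, are orthonormal, and $|L|f_n=nf_n$. Take $T=2\pi$, so that
$\Delta=2\pi/n$ is a period of $f_n$. Then
\[
\Gamma_T(f_n)=0,\qquad \hat\Gamma_{T,n}(f_n)=2\pi f_n(X_0).
\]
The left side of \eqref{eq:AC} equals $2\pi$, while the right side equals
$C(2\pi)^{1+s/2}n^{-1/2}$. Thus \eqref{eq:AC} fails for large $n$, for every
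$s$, even if $C$ may depend on the process and on $T$. The right side of
\eqref{eq:general} stays bounded here, so that inequality is attained up to a
constant.

The rate also fails for a single function. Indeed,
$f=\sum_{j\ge1}j^{-1}2^{-js/2}f_{2^j}$ belongs to $\D^s(L)$. For $n=2^m$ the
error is $-2\pi\sum_{j\ge m}j^{-1}2^{-js/2}f_{2^j}(X_0)$, whose norm is at
least $2\pi n^{-s/2}/\log_2n$.

\begin{rem}
The gap in the original proof is at the end of Section~4.1 of \citet{AC}.
There the function $z\mapsto1/z-1/(e^z-1)$ is taken to be bounded on
$\{\re z\le0\}$ on the basis of its behaviour at $0$ and at infinity. It has
poles at the points of $2\pi i\Z\setminus\{0\}$.
\end{rem}

\subsection{Stable processes with drift}

The failure is not caused by the absence of noise. Let
$X_t=X_0+\omega t+Y_t$ modulo $2\pi$, where $\omega\neq0$ and $Y$ is a
symmetric stable process, independent of $X_0$, with
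$\E[e^{ikY_t}]=e^{-t|k|^\alpha}$ and $0<\alpha\le2$. The functions $e^{ikx}$,
$k\in\Z$, form an orthonormal basis of eigenfunctions of $L$ with eigenvalues
$-|k|^\alpha+i\omega k$. Therefore $L$ is normal and
\[
K=\sup_{k\ge1}\sqrt{1+\omega^2k^{2-2\alpha}}.
\]
For $\alpha\ge1$ we get $K=\sqrt{1+\omega^2}$. So \eqref{eq:AC} holds, and its
best constant is of order $|\omega|^{1/2}$ as $|\omega|\to\infty$. In
particular, there is no universal constant even for Brownian motions with
drift. For $\alpha<1$ we get $K=\infty$, and no constant works, although $X$
is exponentially ergodic in $L^2(\mu)$.

\section{Proofs}\label{sec:proofs}

Let $[t]=\Delta\lfloor t/\Delta\rfloor$ be the last grid point up to time $t$.
For $g:[0,T]\to\C$ denote the Riemann-sum error by
\[
\Rs(g)=\int_0^T\big(g(t)-g([t])\big)\,dt .
\]
The estimation error $S=\Gamma_T(f)-\hat\Gamma_{T,n}(f)$ is $\Rs$ applied to
$t\mapsto f(X_t)$.

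\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:main}

\begin{proof}
Let $g$ be continuous and piecewise $C^1$, with total variation
$V(g)=\int_0^T|g'(t)|\,dt$. On each cell of the grid, $|g(t)-g([t])|$ is at
most the variation of $g$ on that cell. Hence
\begin{equation}\label{eq:var}
|\Rs(g)|\le\Delta\,V(g).
\end{equation}
Stationarity, the Markov property and the spectral theorem give
\[
\E[f(X_t)f(X_u)]=\langle P_{|t-u|}f,f\rangle_\mu
=\int e^{\lambda|t-u|}\,\nu_f(d\lambda).
\]
Writing $S^2=\int_0^TS\cdot\big(f(X_u)-f(X_{[u]})\big)\,du$ and using
Fubini's theorem, we obtain
\begin{equation}\label{eq:identity}
\E[S^2]=\int\!\!\int_0^T\Rs(g_{\lambda,u})\,du\,\nu_f(d\lambda),
\qquad g_{\lambda,u}(t)=e^{\lambda|t-u|}-e^{\lambda|t-[u]|}.
\end{equation}

Fix $\lambda\in\sigma(L)$ and $u$, and abbreviate $v=[u]$,
$g=g_{\lambda,u}$ and $\kappa=\kappa_T(\lambda)$. Each of the two exponentials
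in $g$ has variation at most $2\kappa$, so $V(g)\le4\kappa$. On the other
hand, $|g'|\le2|\lambda|$ on $(v,u)$, and
\begin{equation}\label{eq:tails}
g(t)=\big(e^{\lambda(u-v)}-1\big)\cdot
\begin{cases}
e^{\lambda(v-t)},&t\le v,\\
-e^{\lambda(t-u)},&t\ge u.
\end{cases}
\end{equation}
As $|e^{\lambda(u-v)}-1|\le|\lambda|\Delta$, this yields
$V(g)\le2|\lambda|\Delta+2|\lambda|\Delta\kappa\le4\kappa|\lambda|\Delta$.
Together,
\[
V(g)\le4\kappa\min\{1,|\lambda|\Delta\}\le4\kappa\,(|\lambda|\Delta)^s .
\]
Inserting this and \eqref{eq:var} into \eqref{eq:identity} proves
\eqref{eq:weighted}. The second claim follows from $\kappa_T\le K$.
\end{proof}

\begin{rem}
The proof does not use that the grid is equidistant. It applies unchanged to
any partition of $[0,T]$ with mesh $\Delta$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

\begin{proof}
At first fix $\Delta$ and assume \eqref{eq:AC} only for $T=n\Delta$, $n\ge1$.
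Let $\lambda\in\sigma(L)$ and write $z=\lambda\Delta=2\pi ik+w$ with any
$k\in\Z\setminus\{0\}$. We claim that
\begin{equation}\label{eq:resonance}
w\ne0\qquad\text{and}\qquad\frac1{|w|}\le1+4C^2|z|^s.
\end{equation}

For $\zeta\in\C$ let $q(\zeta)$ be the value of $\Rs$ at
$t\mapsto e^{\zeta t}$. Then $q(L)=\int_0^T(P_t-P_{[t]})\,dt$ and
$\E[S\mid X_0]=(q(L)f)(X_0)$. Conditional expectation is a contraction, so
\eqref{eq:AC} implies
\[
\norm{q(L)f}_\mu^2\le C^2T\Delta^{1+s}\norm{|L|^{s/2}f}_\mu^2
\]
for real $f\in\D^s(L)$. Both operators commute with complex conjugation, so
the inequality extends to complex $f$ by adding it for the real and imaginary
parts. Apply it to a unit vector $f$ for which $\nu_f$ is concentrated within
distance $\varepsilon$ of $\lambda$, and let $\varepsilon\to0$. By continuity
of $q$,
\begin{equation}\label{eq:q}
|q(\lambda)|\le C\sqrt n\,\Delta\,|z|^{s/2}.
\end{equation}

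Now let $n\ge1$ satisfy $n|w|\le1$. Then $|z|\ge2\pi-1>5$. Moreover
$e^z=e^w$, and $|e^{jw}-1|\le j|w|$ for $j\ge0$ because $\re w\le0$. Therefore
\[
\frac{|q(\lambda)|}{\Delta}
=\Big|\sum_{j=0}^{n-1}e^{jw}-\frac{e^{nw}-1}{z}\Big|
\ge n-\frac{n(n-1)}{2}|w|-\frac15\ge\frac n2 .
\]
With \eqref{eq:q} this gives $n\le4C^2|z|^s$. If $w=0$, every $n$ is allowed,
which is impossible. If $0<|w|\le1$, the choice $n=\lfloor1/|w|\rfloor$ gives
\eqref{eq:resonance}. For $|w|>1$ the claim is trivial.

Finally, let $\lambda=-a+ib\in\sigma(L)\setminus\{0\}$. If $b=0$, then
$|\lambda|/a=1$. Otherwise choose $\Delta=2\pi/|b|$ and
$k=\operatorname{sign}b$, so that $w=-a\Delta$. By \eqref{eq:resonance},
$a>0$. If $a\Delta\le1$, then $|z|\le7$, and \eqref{eq:resonance} gives
$1/(a\Delta)\le1+28C^2$. The last inequality is also true if $a\Delta>1$.
Consequently
\[
\frac{|\lambda|}{a}\le1+\frac{|b|}{a}=1+\frac{2\pi}{a\Delta}
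\le8+176\,C^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}
The converse part is \eqref{eq:resonance} with $s=0$. For the upper bound we
start from \eqref{eq:identity} and, instead of using \eqref{eq:var}, sum a
geometric series as \citet{AC} do. Keep the notation of
Section~\ref{sec:main}. We may assume $\lambda\ne0$, since otherwise $g=0$.
Put $z=\lambda\Delta$ and $m=\min\{2,|z|\}$. Note that
$|e^{\lambda x}-e^{\lambda y}|\le m$ for $x,y\ge0$ with $|x-y|\le\Delta$.

In particular $|g|\le m$, so the cell containing $u$ contributes at most
$2m\Delta$ in modulus to $\Rs(g)$. By \eqref{eq:tails}, the contributions of
the cells on either side, counted away from $u$, form a geometric progression
with ratio $e^z$ and first term of modulus at most $m^2\Delta$. Hence
\begin{equation}\label{eq:geometric}
|\Rs(g)|\le m\Delta\Big(2+\frac{4m}{|1-e^z|}\Big).
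\end{equation}

There is a universal $c>0$ such that $|1-e^w|\ge c\min\{1,|w|\}$ whenever
$\re w\le0$ and $|\im w|\le\pi$. This is clear for $\re w\le-1$, and on the
remaining compact rectangle the entire function $(e^w-1)/w$ has no zero. Write
$z=2\pi ik+w$ with such a $w$ and $k\in\Z$. If $k=0$, then
$m/|1-e^z|\le2/c$. If $k\neq0$, then $|w|\ge\delta$ and
$m/|1-e^z|\le2/(c\min\{1,\delta\})$. Since $0\in\sigma(L)$, we have
$\delta\le2\pi$. So in both cases the bracket in \eqref{eq:geometric} is at
most a universal multiple of $1/\delta$. The claim follows from
$m\le2|z|^s$ and \eqref{eq:identity}.
\end{proof}

\appendix
\section*{Appendix. Facts from the functional calculus}

We use the spectral theorem for normal operators in the following form, see
Chapter~13 of \citet{Ru}. Extend $P_t$ and $L$ to complex $L^2(\mu)$. The
$P_t$ are contractions, so $\sigma(L)\subset\{\re\lambda\le0\}$. There is a
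projection-valued measure $E$ on $\C$ with support $\sigma(L)$ such that
$L=\int\lambda\,E(d\lambda)$. The measure
$\nu_f=\langle E(\cdot)f,f\rangle_\mu$ is non-negative and has total mass
$\norm{f}_\mu^2$. For measurable $\Psi:\C\to\C$, the operator
$\Psi(L)=\int\Psi\,dE$ is defined on those $f$ for which
$\Psi\in L^2(\nu_f)$, and
\[
\langle\Psi(L)f,f\rangle_\mu=\int\Psi\,d\nu_f,\qquad
\norm{\Psi(L)f}_\mu^2=\int|\Psi|^2\,d\nu_f .
\]
Moreover $P_t=e^{tL}$, since both sides are strongly continuous semigroups
with generator $L$.

Two consequences are used in Section~\ref{sec:converse}. If $B$ is an open
disc centred at a point of $\sigma(L)$, then $E(B)\ne0$, and $\nu_f$ is a
probability measure on $B$ for each unit vector $f$ in the range of $E(B)$.
Also, $L$ commutes with complex conjugation, and hence so do $L^*$ and
$|L|^{s/2}=(L^*L)^{s/4}$.

\end{document}
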